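\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=4pt}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak{sl}_2}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chr}{char}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
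\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[\texorpdfstring{$\delta$}{delta}-Derivations of Lie Algebras of Arbitrary Dimension]
{\texorpdfstring{$\delta$}{delta}-Derivations of Lie Algebras of Arbitrary Dimension
with Values in Arbitrary Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(\delta\ne0,1\). For any Lie algebra over any field and any module,
we give a necessary and sufficient condition for the existence of a
nonzero \(\delta\)-derivation. It is expressed by one explicit family of
cubic elements of the enveloping algebra. If the Lie algebra is perfect
and finitely generated as an ideal, and \(\delta\ne\frac12,2\), then all
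\(\delta\)-derivations are inner, in the sense that they are sums of maps
given by one universal formula. If also \(\delta\ne\frac23\), taking
\(\delta\)-derivations is an equivalence between two explicit module
categories. In characteristic different from two, we determine the
\(\delta\)-derivations of every simple Lie algebra, of any dimension,
with values in every module.
\end{abstract}
\maketitle

\section{Introduction}

A \(\delta\)-derivation of a Lie algebra \(\g\) with values in a module
\(M\) is a linear map \(D:\g\to M\) such that
\[
D([x,y])=\delta\bigl(xD(y)-yD(x)\bigr)\qquad(x,y\in\g).
\]
These maps form a \(\g\)-module \(\Der_\delta(\g,M)\) under
\((z\cdot D)(x)=zD(x)-D([z,x])\). For the adjoint module the notion is
due to Filippov \cite{Filippov98,Filippov99}. Zohrabi and Zusmanovich
\cite{ZZ21} treated finite-dimensional modules over semisimple Lie
algebras of characteristic zero, and asked about infinite-dimensional
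modules and about positive characteristic. Jiang, Liu and Pei \cite{JLP}
recently answered the first question for finite-dimensional complex
simple Lie algebras and \(\delta\ne0,1\). In rank at least two they found
only module homomorphisms, and for \(\s\) they obtained a description by
Casimir eigenspaces and translation functors.

Here we remove the hypotheses on the Lie algebra and on the field.
Let \(K\) be any field, let \(\delta\in K\setminus\{0,1\}\), and put
\(\lambda=\delta^{-1}\). The conditions \(\delta=\frac12\) and
\(\delta=\frac23\) mean \(2\delta=1\) and \(3\delta=2\). Write
\(\g'=[\g,\g]\) and \(\g''=[\g',\g']\). In \(U(\g)\), set
\begin{align}
\br{x,y,z}&=x[y,z]+y[z,x]+z[x,y],\notag\\
\omega_\lambda(p,q,u,v)&=u\br{p,q,v}-v\br{p,q,u}
 +\lambda\bigl(\br{[p,q],u,v}-\br{p,q,[u,v]}\bigr)\label{eq:omega}\\
&\qquad+\lambda(\lambda-1)[[p,q],[u,v]],\notag\\
E_{p,q}(w)&=w[p,q]+(\lambda-1)[[p,q],w]-(1-\delta)\br{p,q,w}.
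\label{eq:E}
\end{align}
Our substitute for a Casimir eigenspace is the submodule
\[
M_\delta=\{m\in M:\omega_\lambda(p,q,u,v)m=0
\text{ for all }p,q,u,v\in\g\}.
\]
We shall see that \(w\mapsto E_{p,q}(w)m\) is a \(\delta\)-derivation
whenever \(m\in M_\delta\). We denote the span of these maps by
\(\Inn_\delta(\g,M)\) and call its elements \emph{inner}.

\begin{maintheorem}[proved in Section~\ref{sec:general}]\label{thm:A}
Let \(\g\) be any Lie algebra over any field, let \(M\) be any
\(\g\)-module, and let \(\delta\ne0,1\).
\begin{enumerate}
\item If \(\delta\ne\frac12\), then
\(\Der_\delta(\g,M)=\Der_\delta(\g,M_\delta)\). If \(\delta=\frac12\),
then \(\g\cdot\Der_\delta(\g,M)\subseteq\Der_\delta(\g,M_\delta)\).
\item One has \(\Der_\delta(\g,M)=0\) if and only if all of the following
hold:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item \(\g\) is perfect or \(M^{\g'}=0\);
\item \(\g M_\delta=0\) if \(\delta\ne\frac23\), and
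\([x,y^2]M_\delta=0\) for all \(x,y\in\g\) if \(\delta=\frac23\);
\item \(\Hom_\g(\g,M)=0\) if \(\delta=\frac12\).
\end{enumerate}
\item If \(\delta\ne2\), then
\(\g''\cdot\Der_\delta(\g,M)\subseteq\Inn_\delta(\g,M)\).
\end{enumerate}
\end{maintheorem}

For perfect Lie algebras, part (iii) can be sharpened to a Whitehead
lemma with no condition on the module or on the characteristic. Let
\(\cC_\delta\) be the full category of \(\g\)-modules \(N\) with
\(N=N_\delta=\g N\) and \(N^\g=0\).

\begin{maintheorem}[proved in Section~\ref{sec:perfect}]\label{thm:B}
Let \(\g\) be a perfect Lie algebra over any field, let \(M\) be a
\(\g\)-module, and let \(\delta\ne0,1\).
\begin{enumerate}
\item If \(\g\) is finitely generated as an ideal and \(\delta\ne2\),
then \(\Der_\delta(\g,M_\delta)=\Inn_\delta(\g,M)\). If moreover
\(\delta\ne\frac12\), every \(\delta\)-derivation \(\g\to M\) is inner.
\item If \(\delta\notin\{\frac12,\frac23,2\}\), then
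\(\Inn_\delta(\g,-):\cC_\delta\to\cC_{\delta/(1-\delta)}\) is an
equivalence of categories.
\item If \(M\) is simple, \(\delta\ne\frac12\), and
\(\Der_\delta(\g,M)\ne0\), then \(\Inn_\delta(\g,M)\) is simple and is
contained in every nonzero submodule of \(\Der_\delta(\g,M)\).
\end{enumerate}
\end{maintheorem}

The hypothesis in (i) holds for all simple and all finitely generated
perfect Lie algebras. Neither this hypothesis nor the restrictions on
\(\delta\) can be dropped (Remark~\ref{rem:sharp}). The
\(\frac12\)-derivations that are not inner are determined in
Proposition~\ref{prop:half}, in characteristic different from \(2\) and
\(3\). For \(\s(\C)\), the equivalence and the simplicity of the socle
are in \cite[Theorem~3.7]{JLP}, where they are deduced from the theory of
translation functors. Our proofs use only identities of small degree and
Nakayama's lemma.

For simple Lie algebras we obtain a complete list. Let \(R\) be the
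associative subalgebra of \(\End_K\g\) generated by the operators through
which the elements \(\br{x,y,z}\) act on the adjoint module. For
\(f\in R\) and \(x\in\g\), put \(x(f)=[\ad x,f]\in R\). As in \cite{JLP},
put \(c_\delta=4(1-\delta)/\delta^2\).

\begin{maintheorem}[proved in Section~\ref{sec:simple}]\label{thm:C}
Let \(\g\) be a simple Lie algebra of any dimension over a field of
characteristic different from two. Let \(M\) be any \(\g\)-module, let
\(\delta\ne0,1\), and put \(N=\g M_\delta\).
\begin{enumerate}
\item If \(\g\) does not satisfy the standard Lie identity of degree
five, then \(\Der_\delta(\g,M)\) is \(\Hom_\g(\g,M)\) for
\(\delta=\frac12\) and is zero otherwise.
\item Suppose that \(\g\) satisfies this identity and \(\g(R)=0\). Then
\(R\) is a field, and \(\g\) is a Lie algebra over \(R\) with a basis
\(x_1,x_2,x_3\) such that \(\Omega=\br{x_1,x_2,x_3}\) acts on \(\g\) by
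\(8\). The module \(N\) is the largest submodule of \(M\) on which
\(\Omega\) acts by \(c_\delta\) and which has an \(R\)-module structure
making the action of \(\g\) bilinear over \(R\). Moreover,
\begin{equation}\label{eq:three}
\Der_\delta(\g,M)=
\{D\in\Hom_R(\g,N):\Omega\cdot D=(1-2\delta)c_\delta D\}.
\end{equation}
\item Suppose that \(\g\) satisfies this identity and \(\g(R)\ne0\). Then
\(R\) is commutative and unital, and \(\g\) is an invertible
\(R\)-module. The module \(N\) is the largest submodule of \(M\) which
has an \(R\)-module structure satisfying
\begin{equation}\label{eq:density}
x(fn)=f(xn)+x(f)n,\qquad (fx)n=x(fn)-\lambda\,x(f)n
\end{equation}
for all \(x\in\g\), \(f\in R\), \(n\in N\). Moreover,
\(\Der_\delta(\g,M)=\Hom_R(\g,N)\).
\end{enumerate}
\end{maintheorem}

Theorems A and B(i) of \cite{JLP} are the special case \(K=\C\),
\(\dim\g<\infty\), in which (iii) does not occur. Case (iii) contains the
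Witt and Zassenhaus algebras. In particular, we answer the question of
\cite{ZZ21} on positive characteristic for simple Lie algebras of odd
characteristic and \(\delta\ne0,1\). We do not obtain such a list in
characteristic two, although Theorems~\ref{thm:A} and~\ref{thm:B} apply
there.

Some ingredients of Theorem~\ref{thm:C} are known. In characteristic
different from \(2\) and \(3\), case (i) follows from
\cite[Lemma~4.4]{Zus10} if \(\delta\ne\frac12\), and from the cocycle
argument of \cite{JLP} together with \cite[Theorem~2.3]{DZ10} if
\(\delta=\frac12\). The algebra \(R\) and the structure theory of simple
Lie algebras satisfying the standard identity are due to Razmyslov
\cite{Raz85}; see also \cite{PR}. Mathieu \cite{Mathieu} has recently
used \(R\) and \(\frac12\)-derivations to recover a curve from its vector
fields. The assertions about \(\g\) itself in (ii) and (iii) belong to
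this theory. Our contribution in these two cases is the description of
\(N\) and of the derivations.

Section~\ref{sec:general} establishes the basic identities and
Theorem~\ref{thm:A}. Sections~\ref{sec:perfect} and~\ref{sec:simple}
treat perfect and simple Lie algebras. Section~\ref{sec:explicit} makes
the answer explicit for vector fields, for modular simple Lie algebras,
and for finite-dimensional complex perfect Lie algebras.

\section{The general case}\label{sec:general}

In this section \(\g\) and \(K\) are arbitrary. Put \(U=U(\g)\), and let
\(\sigma\) be the antiautomorphism of \(U\) with \(\sigma(x)=-x\) for
\(x\in\g\). For \(a\in U\) and \(w\in\g\), we write \(a*w\in\g\) for the
action on the adjoint module, and \(\widehat a\) for the operator
\(w\mapsto a*w\). For a linear map \(D:\g\to M\), we distinguish the
natural action \(a\cdot D\) from the composite \(aD:w\mapsto aD(w)\).

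\subsection{Identities in the enveloping algebra}

The element \(\br{x,y,z}\) is the standard associative polynomial of
degree three. It is alternating, is fixed by \(\sigma\), and also equals
\([y,z]x+[z,x]y+[x,y]z\). Let \(C\subseteq U\) be the span of these
elements. We write \(s\) for the standard polynomial of degree four:
\begin{equation}\label{eq:s}
\begin{aligned}
s(p,q,u,v)&=p\br{q,u,v}-q\br{p,u,v}+u\br{p,q,v}-v\br{p,q,u}\\
&=\br{p,q,u}v-\br{p,q,v}u+\br{p,u,v}q-\br{q,u,v}p.
\end{aligned}
\end{equation}
The values on \(\g\) of a multilinear polynomial span a subspace of \(U\)
stable under commutators with \(\g\). Hence \([\g,C]\subseteq C\), and
\(CM\) and \(M_\delta\) are submodules of \(M\). The last term of
\eqref{eq:omega} has a nonzero coefficient, so
\begin{equation}\label{eq:second-derived}
\g''M_\delta\subseteq CM_\delta,\qquad\text{and}\qquad
\g''m=0\ \text{ if }m\in M_\delta\text{ and }Cm=0.
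\end{equation}

\begin{lemma}\label{lem:U}
Let \(p,q,u,v\in\g\), \(h=[p,q]\), and \(k=[u,v]\). Then
\begin{gather}
[u,\br{p,q,v}]-[v,\br{p,q,u}]=s(p,q,u,v)+\br{p,q,k}-\br{h,u,v},
\label{eq:s-in-C}\\
\omega_\lambda(p,q,u,v)+\omega_\lambda(u,v,p,q)=s(p,q,u,v),
\label{eq:omega-s}\\
\sigma\bigl(\omega_\lambda(p,q,u,v)\bigr)=\omega_{1-\lambda}(u,v,p,q),
\label{eq:omega-dual}\\
uE_{p,q}(v)-vE_{p,q}(u)-\lambda E_{p,q}(k)
=-(1-\delta)\,\omega_\lambda(p,q,u,v),\label{eq:E-defect}\\
E_{p,q}(u)+E_{q,u}(p)+E_{u,p}(q)=(3\delta-2)\br{p,q,u}.
\label{eq:E-trace}
\end{gather}
In particular, the values of \(s\) lie in \(C\) and annihilate
\(M_\delta\).
\end{lemma}
\begin{proof}
Add \(\br{h,u,v}-\br{p,q,k}\) to the left side of \eqref{eq:s-in-C}. By
the Leibniz rule the result is
\begin{multline*}
\br{[p,q],u,v}-\br{[p,u],q,v}+\br{[p,v],q,u}\\
+\br{[q,u],p,v}-\br{[q,v],p,u}+\br{[u,v],p,q}.
\end{multline*}
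This is an alternating multilinear element of the free associative ring
on \(p,q,u,v\), and \(pquv\) has coefficient \(1-1+1=1\) in it. It
therefore equals \(s(p,q,u,v)\).

In \eqref{eq:omega-s} the terms involving \(\lambda\) cancel, and the
others form the first line of \eqref{eq:s}. Next, by \eqref{eq:s-in-C},
\[
\sigma\bigl(u\br{p,q,v}-v\br{p,q,u}\bigr)
=-u\br{p,q,v}+v\br{p,q,u}+s(p,q,u,v)+\br{p,q,k}-\br{h,u,v}.
\]
Thus \(\sigma(\omega_\lambda(p,q,u,v))
=s(p,q,u,v)-\omega_{1-\lambda}(p,q,u,v)\), and \eqref{eq:omega-dual}
follows from \eqref{eq:omega-s}.

The left side of \eqref{eq:E-defect} equals
\[
(\lambda-1)\bigl(u[h,v]-v[h,u]-kh-\lambda[h,k]\bigr)
-(1-\delta)\bigl(u\br{p,q,v}-v\br{p,q,u}-\lambda\br{p,q,k}\bigr).
\]
Substituting \(u[h,v]-v[h,u]-kh=[h,k]-\br{h,u,v}\) and
\(\lambda-1=\lambda(1-\delta)\) gives the right side. Finally, the three
terms of \eqref{eq:E} contribute \(1\), \(0\), and \(-3(1-\delta)\) times
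\(\br{p,q,u}\) to \eqref{eq:E-trace}.
\end{proof}

For \(\delta\ne\frac12\) we also need the elements
\[
F_{p,q}(u)=[p,q]u+(\lambda-1)[[p,q],u]-\kappa\br{p,q,u},
\qquad \kappa=\frac{1-\delta}{1-2\delta}.
\]
They are obtained from \(E_{p,q}(u)\) by replacing \(\lambda\) with
\(2-\lambda\), which replaces \(1-\delta\) with \(\kappa\), and then
applying \(\sigma\). Hence \eqref{eq:omega-dual}--\eqref{eq:E-trace} give
\begin{gather}
F_{p,q}(v)u-F_{p,q}(u)v+(2-\lambda)F_{p,q}([u,v])
=\kappa\,\omega_{\lambda-1}(u,v,p,q),\label{eq:F-defect}\\
F_{p,q}(u)+F_{q,u}(p)+F_{u,p}(q)
=\frac{\delta-2}{1-2\delta}\br{p,q,u}.\label{eq:F-trace}
\end{gather}

For any \(m\in M\), let \(I_{p,q}(m):\g\to M\) be the map
\(w\mapsto E_{p,q}(w)m\). By \eqref{eq:E-defect}, the maps \(I_{p,q}(m)\)
are \(\delta\)-derivations for all \(p,q\) exactly when
\(m\in M_\delta\). The map \(p\otimes q\otimes m\mapsto I_{p,q}(m)\) is
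equivariant, so \(\Inn_\delta(\g,M)\) is a submodule of
\(\Der_\delta(\g,M_\delta)\).

\subsection{Identities for \texorpdfstring{$\delta$}{delta}-derivations}

Below, \(\cyc\) is the sum over the cyclic permutations of \(x,y,z\). The
first identity of the next lemma is taken from \cite[Lemma~2.3]{JLP} and
its proof.

\begin{lemma}\label{lem:D}
Let \(D\in\Der_\delta(\g,M)\) and \(a=\br{x,y,z}\). For all
\(p,q,u,w\in\g\),
\begin{gather}
\cyc[y,z]D(x)=\cyc xD([y,z])=0,\label{eq:cyclic}\\
aD(w)=(\lambda-1)\cyc[y,z]D([x,w]),\label{eq:aD}\\
2aD(w)=\lambda(\lambda-1)D(a*w),\label{eq:linear}\\
a\cdot D=(1-2\delta)\,aD,\label{eq:a-dot}\\
\br{p,q,u}D(w)-\br{p,q,w}D(u)=\lambda(\lambda-1)D([[p,q],[u,w]]),
\label{eq:exchange}\\
I_{p,q}(D(u))=\bigl([p,q]u+(\lambda-1)[[p,q],u]\bigr)\cdot D
-(1-\delta)\br{p,q,u}D,\label{eq:key}\\
\cyc I_{y,z}(D(x))=(\delta-2)\,aD.\label{eq:reconstruction}
\end{gather}
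\end{lemma}
\begin{proof}
Inside cyclic sums we abbreviate \([y,z]\) to \(h\). Expanding
\(D([y,z])\) gives \(\cyc xD(h)=\delta\cyc hD(x)\). On the other hand,
\(\cyc(xD(h)-hD(x))=\lambda D(\cyc[x,h])=0\). As \(\delta\ne1\), this
proves \eqref{eq:cyclic}.

Put \(Y=\cyc hD([x,w])\). Applying \eqref{eq:cyclic} to \(w\cdot D\)
gives \(\cyc hwD(x)=-Y\), and hence \(\cyc[h,w]D(x)=-Y\). Applying
\eqref{eq:cyclic} to the triples \((x,h,w)\) and summing, we get
\begin{equation}\label{eq:Y}
\cyc[x,w]D(h)=\cyc[h,w]D(x)=-Y.
\end{equation}
Since \(a=\cyc hx=\cyc xh\), it follows that
\begin{align*}
aD(w)&=\cyc h\bigl(wD(x)+\lambda D([x,w])\bigr)=(\lambda-1)Y,\\
\lambda D(a*w)&=\cyc\bigl(hD([x,w])-[x,w]D(h)\bigr)=2Y,\\
\cyc xD([h,w])&=\cyc[h,w]D(x)+\lambda D(a*w)=Y.
\end{align*}
The first two lines prove \eqref{eq:aD} and \eqref{eq:linear}. Every
linear map \(D:\g\to M\) satisfies
\begin{equation}\label{eq:expand}
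(a\cdot D)(w)=aD(w)-\cyc\bigl(hD([x,w])+xD([h,w])\bigr)+D(a*w).
\end{equation}
Here the right side is
\((\lambda-3+2\delta)Y=(1-2\delta)(\lambda-1)Y\), proving
\eqref{eq:a-dot}.

From now on let \(h=[p,q]\). By \eqref{eq:aD} and \eqref{eq:Y},
\begin{align*}
\br{p,q,u}D(w)&=(\lambda-1)
 \bigl(hD([u,w])+[q,u]D([p,w])+[u,p]D([q,w])\bigr),\\
\br{p,q,w}D(u)&=(\lambda-1)
 \bigl([u,w]D(h)+[q,u]D([p,w])+[u,p]D([q,w])\bigr).
\end{align*}
Their difference is \eqref{eq:exchange}. Next,
\((u\cdot D)(w)=wD(u)+(\lambda-1)D([u,w])\), so
\[
(hu\cdot D)(w)=whD(u)+(\lambda-1)\bigl(hD([u,w])-D([u,[h,w]])\bigr).
\]
Therefore the value of \((hu+(\lambda-1)[h,u])\cdot D\) at \(w\) is
\begin{align*}
&whD(u)+(\lambda-1)\bigl(hD([u,w])+[h,u]D(w)-D([h,[u,w]])\bigr)\\
&\qquad=whD(u)+(\lambda-1)[h,w]D(u)+(\lambda-1)^2D([h,[u,w]]).
\end{align*}
In the last step we used \(hD([u,w])=[u,w]D(h)+\lambda D([h,[u,w]])\) and
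\eqref{eq:cyclic} for the triple \((h,u,w)\). By \eqref{eq:exchange}, the
last term is \((1-\delta)(\br{p,q,u}D(w)-\br{p,q,w}D(u))\). This proves
\eqref{eq:key}. The cyclic sum of \eqref{eq:key} is
\(a\cdot D-3(1-\delta)aD\), which gives \eqref{eq:reconstruction} by
\eqref{eq:a-dot}.
\end{proof}

We record three consequences. First, \eqref{eq:key} and
\eqref{eq:E-defect} show that, for \(D\in\Der_\delta(\g,M)\),
\begin{equation}\label{eq:criterion}
D(\g)\subseteq M_\delta\quad\Longleftrightarrow\quad
aD\in\Der_\delta(\g,M)\text{ for all }a\in C.
\end{equation}
Second, if \(\delta\ne\frac12\), then \eqref{eq:a-dot} turns
\eqref{eq:key} into
\begin{equation}\label{eq:key-F}
I_{p,q}(D(u))=F_{p,q}(u)\cdot D.
\end{equation}
Third, if \(\chr K\ne2\), then \eqref{eq:exchange} for the
\(\frac12\)-derivation \(\mathrm{id}_\g\) reads
\begin{equation}\label{eq:adjoint}
\br{p,q,u}*v-\br{p,q,v}*u=2[[p,q],[u,v]].
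\end{equation}

\begin{lemma}\label{lem:shift}
If \(\delta\ne\frac12\), then the values of \(\omega_{\lambda-1}\)
annihilate \(\Der_\delta(\g,M)\).
\end{lemma}
\begin{proof}
By \eqref{eq:F-defect} and \eqref{eq:key-F}, we have
\(\kappa\,\omega_{\lambda-1}(u,v,p,q)\cdot D=I_{p,q}(m)\), where
\[
m=(u\cdot D)(v)-(v\cdot D)(u)+(2-\lambda)D([u,v])
=uD(v)-vD(u)-\lambda D([u,v])=0.\qedhere
\]
\end{proof}

\subsection{Reduction and vanishing}

For the rest of the paper, \(V\) denotes the span of all values of all
maps in \(\Der_\delta(\g,M_\delta)\). It is a submodule of \(M_\delta\),
because \(xD(w)=(x\cdot D)(w)+D([x,w])\).

\begin{lemma}\label{lem:vanishing}
Suppose that \(\g\) is perfect or \(M^{\g'}=0\), and that
\(\Inn_\delta(\g,M)=0\). Then \(\Der_\delta(\g,M_\delta)=0\). If
\(\delta\ne\frac23\), then also \(\g M_\delta=0\).
\end{lemma}
\begin{proof}
Put \(X=M_\delta\) if \(\delta\ne\frac23\), and \(X=V\) if
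\(\delta=\frac23\). In the first case \(CX=0\) by \eqref{eq:E-trace}. In
the second case \(\chr K\ne2\), so \(\delta\ne2\), and \(CX=0\) by
\eqref{eq:reconstruction}. Thus \(\g''X=0\) by
\eqref{eq:second-derived}. If \(\g\) is perfect, then \(X\) is a trivial
module and \(\Der_\delta(\g,X)=0\). In general, for \(w\in\g'\) the
element \(E_{p,q}(w)\) acts on \(X\) as \(w[p,q]\), so \(\g'\g'X=0\). If
\(M^{\g'}=0\), this forces \(X=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For \(\delta\ne\frac12\), part (i) follows from \eqref{eq:a-dot} and
\eqref{eq:criterion}. For \(\delta=\frac12\), the defining identity says
that \((w\cdot D)(z)\) is symmetric in \(w,z\). Applying
\eqref{eq:linear} to \(z\cdot D\), we find
\(a((z\cdot D)(w))=(z\cdot D)(a*w)\) for \(a\in C\). By symmetry this
means
\begin{equation}\label{eq:half}
a(w\cdot D)=(a*w)\cdot D.
\end{equation}
Hence \(w\cdot D\) takes values in \(M_\delta\), by
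\eqref{eq:criterion}.

For (iii), suppose first that \(\delta\ne\frac12\). Then
\(\lambda-1\ne0,1\), so Lemma~\ref{lem:shift} and
\eqref{eq:second-derived} give
\(\g''\cdot\Der_\delta(\g,M)\subseteq C\cdot\Der_\delta(\g,M)\). The
latter space consists of inner maps by (i), \eqref{eq:a-dot}, and
\eqref{eq:reconstruction}. If \(\delta=\frac12\), the left side of
\eqref{eq:half} is inner by (i) and \eqref{eq:reconstruction}, and
\(\g''\subseteq C*\g\) by \eqref{eq:adjoint}.

Before proving (ii), consider \(\delta=\frac23\). Then
\[
E_{p,q}(w)=\tfrac12\bigl(w[p,q]+[p,q]w\bigr)-\tfrac13\br{p,q,w},
\qquad E_{p,q}(q)=\tfrac12[p,q^2].
\]
If all \([p,q^2]\) vanish on a module, then \(w[p,q]+[p,q]w\) is
alternating in \(p,q,w\) on it, and equals one third of its cyclic sum
\(2\br{p,q,w}\). So for \(\delta=\frac23\), condition (b) is equivalent
to \(\Inn_\delta(\g,M)=0\).

Suppose that \(\Der_\delta(\g,M)=0\). Condition (c) holds because module
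homomorphisms are \(\frac12\)-derivations. If \(0\ne m\in M^{\g'}\), then
\(w\mapsto wm\) is a \(\delta\)-derivation, so \(\g m=0\). Then
\(w\mapsto\chi(w)m\) is a \(\delta\)-derivation for each
\(\chi\in(\g/\g')^*\), so \(\g\) is perfect. This proves (a). Condition
(b) follows from Lemma~\ref{lem:vanishing} and the preceding paragraph.

Conversely, (b) implies \(\Inn_\delta(\g,M)=0\), so
\(\Der_\delta(\g,M_\delta)=0\) by (a) and Lemma~\ref{lem:vanishing}. By
(i), either \(\Der_\delta(\g,M)=0\), or \(\delta=\frac12\) and every
\(\delta\)-derivation is a module homomorphism. In the latter case (c)
applies.
\end{proof}

\section{The perfect case}\label{sec:perfect}

\subsection{A commutative algebra with identity}

Formula \eqref{eq:reconstruction} expresses \(aD\) through inner maps. To
reach \(D\) itself, we show that the identity operator of \(V\) is a sum
of products of elements of \(C\).

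\begin{lemma}\label{lem:commute}
For any Lie algebra \(\g\), the elements of \(C\) commute on \(V\).
\end{lemma}
\begin{proof}
Let \(D\in\Der_\delta(\g,M_\delta)\) and \(b\in C\), and put
\(\Psi(x,y)=[x,b]D(y)\). By \eqref{eq:criterion}, the maps \(bD\) and
\(\Psi(x,-)\) are \(\delta\)-derivations. Thus
\[
xbD(y)-ybD(x)=\lambda bD([x,y])=bxD(y)-byD(x),
\]
so \(\Psi\) is symmetric. Let \(a=\br{x,y,z}\). Applying \eqref{eq:aD} to
\(bD\) and to \(D\) gives
\[
(ab-ba)D(w)=(\lambda-1)\cyc\Psi([y,z],[x,w])
=(1-\delta)\cyc\bigl(x\Psi(w,[y,z])-w\Psi([y,z],x)\bigr).
\]
The sum of the first terms is zero by \eqref{eq:cyclic} for
\(\Psi(w,-)\). The sum of the second terms is zero by \eqref{eq:cyclic}
for \(bD\) and \(D\).
\end{proof}

The next lemma is in the spirit of Posner's work on identity elements in
differentiably simple rings \cite{Posner}.

\begin{lemma}\label{lem:unit}
Let \(\g\) be perfect and finitely generated as an ideal. Let
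\(R_V\subseteq\End_KV\) be the span of all nonempty products of elements
of \(C\). Then \(\mathrm{id}_V\in R_V\).
\end{lemma}
\begin{proof}
We regard all elements of \(U\) as operators on \(V\). The algebra
\(B=R_V+K\,\mathrm{id}_V\) is commutative by Lemma~\ref{lem:commute}.
Consider the left \(B\)-module
\[
L=(B+B\g)/B,
\]
and write \(\bar x\) for the class of \(x\in\g\). The Lie algebra \(\g\)
acts on \(B\) and \(L\) by commutators, and the Leibniz rule holds for
\(B\times L\to L\). Since \(\omega_\lambda\) vanishes on \(V\) and
\(\g=\g''\), we have \(\g\subseteq C+C\g\) on \(V\), so \(L=CL\). Since
\(s\) vanishes on \(V\), the second line of \eqref{eq:s} gives
\begin{equation}\label{eq:cramer}
\br{x,y,z}L\subseteq B\bar x+B\bar y+B\bar z.
\end{equation}

Let \(X_0\) be a finite set generating \(\g\) as an ideal. Choose a
finite set \(A\) of elements \(\br{x,y,z}\) such that the classes of
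\(X_0\) lie in \(\sum_{a\in A}aL\). Let \(X\) consist of \(X_0\) and all
the arguments of these elements. A word \(\theta\) in elements of \(\g\),
of length \(|\theta|\ge0\), acts on \(\g\), \(B\), and \(L\) by iterated
commutators. The elements \(\theta(\bar x)\), \(x\in X_0\), generate
\(L\) over \(B\). The \(B\)-submodule
\(\sum_{\theta,\,a\in A}\theta(a)L\) is \(\g\)-stable and contains the
classes of \(X_0\), so it equals \(L\). We may therefore write each
\(\bar x\), \(x\in X\), as a \(B\)-linear combination of elements
\[
\theta_1(a)\,\theta'(\bar y),\qquad a\in A,\ y\in X.
\]
Fix such expressions. Their words use a finite alphabet, and
\(|\theta_1|+|\theta'|\le d\) for some \(d\). From now on all words are
in this alphabet.

Let \(L_1\) be the \(B\)-span of all \(\theta(\bar x)\), \(x\in X\). Let
\(J\subseteq R_V\) be the ideal of \(B\) generated by the \(\theta(a)\)
with \(a\in A\) and \(|\theta|\le d\). By the Leibniz rule and induction
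on \(n\), each \(\theta(\bar x)\) is a \(B\)-linear combination of
products
\[
\theta_1(a_1)\cdots\theta_n(a_n)\,\theta'(\bar y),\qquad
|\theta_1|+\dots+|\theta_n|+|\theta'|\le|\theta|+nd,
\]
with \(a_i\in A\) and \(y\in X\). For \(n>|\theta|\), each product has a
factor with \(|\theta_i|\le d\). Hence \(L_1=JL_1\). On the other hand,
the Leibniz rule and \eqref{eq:cramer} show that \(JL\) lies in the
\(B\)-span of the finitely many \(\theta(\bar x)\) with \(x\in X\) and
\(|\theta|\le d\). So \(L_1=JL_1=JL\) is finitely generated over \(B\).

By Nakayama's lemma, some \(e\in J\) acts as the identity on \(L_1\).
Then \(eL=L_1\), and \(e^2-e\) annihilates \(L\). For \(x\in\g\), the
element \([x,e^2-e]=(2e-1)[x,e]\) also annihilates \(L\). As
\((2e-1)^2\) is the identity on \(L\), we get \([x,e]L=0\). Thus
\(L_1=eL\) is \(\g\)-stable, and consequently \(L_1=L\).

Put \(f=1-e\). We have shown that \(f\g\subseteq B\). Commutativity of
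\(B\) gives \(f[x,f]=[fx,f]=0\) and then
\[
0=[fx,fy]=f^2[x,y]+f[x,f]y-f[y,f]x=f^2[x,y].
\]
Since \(\g\) is perfect, the defining identity gives \(V=\g V=\g'V\).
Hence \(f^2=0\), that is, \(\mathrm{id}_V=2e-e^2\in R_V\).
\end{proof}

\subsection{Inner derivations and the equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (i), let \(D\in\Der_\delta(\g,M_\delta)\). By Lemma~\ref{lem:unit},
\(D\) is a sum of maps \(a_1a_2\cdots a_nD\) with \(n\ge1\) and
\(a_i\in C\). Each \(a_2\cdots a_nD\) lies in
\(\Der_\delta(\g,M_\delta)\) by \eqref{eq:criterion}, so each summand is
inner by \eqref{eq:reconstruction}. The last assertion of (i) follows
from Theorem~\ref{thm:A}(i).

For (iii), Theorem~\ref{thm:A}(i) and Lemma~\ref{lem:vanishing} give
\(\Inn_\delta(\g,M)\ne0\). Let \(P\) be a nonzero submodule of
\(\Der_\delta(\g,M)\). The values of the maps in \(P\) span a nonzero
submodule of \(M\), hence all of \(M\). By \eqref{eq:key-F}, \(P\)
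contains every \(I_{p,q}(m)\). This proves (iii).

For (ii), put \(\delta'=\delta/(1-\delta)=(\lambda-1)^{-1}\) and
\(T(N)=\Inn_\delta(\g,N)\). By \eqref{eq:second-derived}, a module \(X\)
in \(\cC_\delta\) or \(\cC_{\delta'}\) satisfies \(CX=X\) and has no
nonzero vector annihilated by \(C\). Let \(N\in\cC_\delta\). Since
\(\delta\ne\frac23\), identity \eqref{eq:E-trace} shows that the values
of the maps in \(T(N)\) span \(N\), and that
\begin{equation}\label{eq:detect}
I_{p,q}(m)=0\text{ for all }p,q\quad\Longrightarrow\quad m=0
\qquad(m\in N).
\end{equation}
Hence \(T(N)=\g\cdot T(N)\) by \eqref{eq:key-F}. An invariant element
\(D\) of \(T(N)\) satisfies \(CD(\g)=0\) by \eqref{eq:a-dot}, so it is
zero. Together with Lemma~\ref{lem:shift}, this gives
\(T(N)\in\cC_{\delta'}\). The functor \(T\) is faithful because the
values of \(T(N)\) span \(N\).

Let \(\varphi:T(N)\to T(N')\) be a homomorphism. For \(D_i\in T(N)\) and
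\(u_i\in\g\), put
\[
m=\sum_iD_i(u_i),\qquad m'=\sum_i\varphi(D_i)(u_i).
\]
By \eqref{eq:key-F}, \(I_{p,q}(m')=\varphi(I_{p,q}(m))\). So \(m=0\)
implies \(m'=0\) by \eqref{eq:detect}. Thus \(m\mapsto m'\) is a
well-defined map \(N\to N'\) inducing \(\varphi\). It is a homomorphism
because the evaluation maps \(\g\otimes T(N)\to N\) and
\(\g\otimes T(N')\to N'\) are equivariant. Hence \(T\) is full.

Finally, let \(P\in\cC_{\delta'}\). Let \(G\) be the quotient of
\(\g\otimes P\) by the submodule spanned by
\[
v\otimes un-u\otimes vn+(2-\lambda)[u,v]\otimes n
\qquad(u,v\in\g,\ n\in P).
\]
These relations say that \(\eta(n):u\mapsto u\otimes n\) is a
\(\delta\)-derivation \(\g\to G\). The map \(\eta\) is equivariant, and
the values of the \(\eta(n)\) span \(G\). Hence \(G=G_\delta=\g G\). As
\(\g\) is perfect, \(N=G/G^\g\) has no nonzero invariants, so
\(N\in\cC_\delta\). Let \(\bar\eta:P\to\Der_\delta(\g,N)\) be the induced
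map. Its image lies in \(T(N)\) by Theorem~\ref{thm:A}(iii), since
\(P=\g''P\). It contains \(T(N)\) by \eqref{eq:key-F}.

If \(\bar\eta(n)=0\), then \(\eta(n)\) is a \(\delta\)-derivation of a
perfect Lie algebra into a trivial module, so \(\eta(n)=0\). By
\eqref{eq:F-defect}, the rule \(u\otimes n'\mapsto F_{p,q}(u)n'\) defines
a linear map \(G\to P\). It follows that \(F_{p,q}(u)n=0\) for all
\(p,q,u\). Since \(\delta\ne2\), identity \eqref{eq:F-trace} gives
\(Cn=0\), so \(n=0\). Therefore \(P\cong T(N)\).
\end{proof}

\section{The simple case}\label{sec:simple}

In this section \(\chr K\ne2\), and we put
\(\mu=\frac12\lambda(\lambda-1)=c_\delta/8\ne0\).

\subsection{The standard identity}

Let \(\g\) be any Lie algebra, and let \(\ft\) be the ideal spanned by
the elements \(s(p,q,u,v)*w\). The standard Lie identity of degree five
is the condition \(\ft=0\). We use the fact that a trilinear map which is
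alternating in its first two arguments and symmetric in its last two is
zero.

\begin{lemma}\label{lem:standard}
Let \(a\in C\) and \(x,u,v\in\g\).
\begin{enumerate}
\item On \(M_\delta\) one has \(\mu\,(a*x)=xa-\lambda[x,a]\). Moreover,
\(\ft M_\delta=0\).
\item The element \(2a*[u,v]-[a*u,v]-[u,a*v]\) lies in \(\ft\).
\item A \(\delta\)-derivation \(\g\to M\) takes values in \(M_\delta\) if
and only if it vanishes on \(\ft\).
\end{enumerate}
\end{lemma}
\begin{proof}
Put \(r(a,x)=\mu\,(a*x)-xa+\lambda[x,a]\in U\). By \eqref{eq:adjoint} and
\eqref{eq:s-in-C},
\begin{equation}\label{eq:r}
r(\br{p,q,u},v)-r(\br{p,q,v},u)
=\omega_\lambda(p,q,u,v)-\lambda s(p,q,u,v).
\end{equation}
On \(M_\delta\), the operator \(r(\br{p,q,u},v)\) is therefore symmetric
in \(u,v\). It is alternating in \(q,u\), so it is zero. Taking for \(a\)
a value of \(s\) gives \(\ft M_\delta=0\).

For (ii), let \(a=\br{x,y,z}\), and write \(h=[y,z]\) inside cyclic sums.
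From \(s(x,y,z,u)=\cyc(h[x,u]+[x,u]h)\) and the Leibniz rule we get
\begin{align*}
s(x,y,z,u)*v&=[a*u,v]+2\cyc[[x,u],[h,v]],\\
a*[u,v]&=[a*u,v]+[u,a*v]+\cyc\bigl([[x,u],[h,v]]-[[x,v],[h,u]]\bigr).
\end{align*}
Consequently
\begin{equation}\label{eq:a-half}
2a*[u,v]-[a*u,v]-[u,a*v]=s(x,y,z,u)*v-s(x,y,z,v)*u.
\end{equation}

If \(D(\g)\subseteq M_\delta\), then \(D(\ft)=0\) by \eqref{eq:linear},
applied to the values of \(s\). By Theorem~\ref{thm:A}(i), the converse
needs proof only for \(\delta=\frac12\). In that case \(aD(w)=D(a*w)\),
and the same holds for \(u\cdot D\) and \(v\cdot D\). If \(D(\ft)=0\),
then (ii) gives
\begin{align*}
uaD(v)-vaD(u)
&=(u\cdot D)(a*v)-(v\cdot D)(a*u)+D\bigl([u,a*v]+[a*u,v]\bigr)\\
&=a\bigl((u\cdot D)(v)-(v\cdot D)(u)\bigr)+2aD([u,v])=2aD([u,v]).
\end{align*}
Now apply \eqref{eq:criterion}.
\end{proof}

We can now complete Theorem~\ref{thm:B}(i) at \(\delta=\frac12\). By
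Lemma~\ref{lem:standard}(iii), the projection \(\pi:\g\to\g/\ft\) takes
values in \((\g/\ft)_{1/2}\). Thus \(\omega*\g\subseteq\ft\) for each
value \(\omega\) of \(\omega_2\).

\begin{proposition}\label{prop:half}
Let \(\chr K\ne2,3\), and let \(\g\) be perfect and finitely generated as
an ideal. Restriction to \(\ft\) gives an exact sequence
\[
0\longrightarrow\Inn_{1/2}(\g,M)\longrightarrow\Der_{1/2}(\g,M)
\longrightarrow\Hom_\g(\ft,M).
\]
A homomorphism \(\varphi\) lies in the image if and only if for every
\(x\in\g\) there is \(m\in M\) such that \(\omega m=\varphi(\omega*x)\)
for all values \(\omega\) of \(\omega_2\).
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:A}(i) and Lemma~\ref{lem:standard}(iii), every
\(x\cdot D\) vanishes on \(\ft\), so \(D|_\ft\) is a homomorphism.
Exactness follows from the same lemma and Theorem~\ref{thm:B}(i).

Given \(\varphi\), put \(M'=(M\oplus\g)/\{(\varphi(t),-t):t\in\ft\}\).
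This module contains \(M\) with quotient \(\g/\ft\), and the canonical
homomorphism \(j:\g\to M'\) extends \(\varphi\) and lifts \(\pi\). Since
\(\omega(j(x)-m)=\varphi(\omega*x)-\omega m\), the stated condition means
that \(M'_{1/2}\to\g/\ft\) is onto. If \(D\) extends \(\varphi\), then
\(j-D\) vanishes on \(\ft\) and lifts \(\pi\). It takes values in
\(M'_{1/2}\), so the condition holds. Conversely, \(\pi\) is inner by
Theorem~\ref{thm:B}(i). Under the condition it lifts to an inner map
\(D':\g\to M'\), and \(j-D'\) is a \(\frac12\)-derivation \(\g\to M\)
extending \(\varphi\).
\end{proof}

The following proposition is essentially due to Razmyslov \cite{Raz85};
compare \cite[Section~2]{PR}. We deduce the form we need from the lemmas
above.

\begin{proposition}\label{prop:razmyslov}
Let \(\g\) be simple with \(\ft=0\). Then the algebra \(R\) generated by
\(\widehat C\) is commutative, contains \(\mathrm{id}_\g\), and satisfies
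\begin{equation}\label{eq:anchor}
x(f)y=y(f)x,\qquad (gx)(f)=g\,x(f)\qquad(x,y\in\g,\ f,g\in R).
\end{equation}
If \(\g(R)=0\), then \(R\) is a field and \(\g\) has an \(R\)-basis
\(x_1,x_2,x_3\) such that \(\br{x_1,x_2,x_3}\) acts on \(\g\) by \(8\).
Otherwise \(\sum_ix_i(f_i)=1\) for some \(x_i\in\g\) and \(f_i\in R\),
and \(\g\) is an invertible \(R\)-module.
\end{proposition}
\begin{proof}
Take \(\delta=\frac12\) and \(M=\g\). Lemma~\ref{lem:standard}(iii),
applied to \(\mathrm{id}_\g\), gives \(V=\g\). So \(R\) is commutative
and contains \(\mathrm{id}_\g\), by Lemmas~\ref{lem:commute}
and~\ref{lem:unit}. For \(f\in\widehat C\), the first identity in
\eqref{eq:anchor} is Lemma~\ref{lem:standard}(ii), and it passes to
products by the Leibniz rule. The second follows from
\((gx)(f)y=y(f)gx=g\,x(f)y\).

Adding \eqref{eq:adjoint} to the same identity with the pairs \((p,q)\)
and \((u,v)\) exchanged gives
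\[
\br{p,q,u}*\g\subseteq Rp+Rq+Ru.
\]
As \(1\in R\), the faithful \(R\)-module \(\g\) is finitely generated. If
\(J\) is a nonzero \(\g\)-stable ideal of \(R\), then \(J\g\) is a
nonzero ideal of \(\g\). Thus \(J\g=\g\), and \(J=R\) by Nakayama's
lemma.

If \(\g(R)=0\), then \(R\) is a field and the bracket is \(R\)-bilinear.
Some \(\br{x_1,x_2,x_3}\) acts by a nonzero element of \(R\), which we
make equal to \(8\) by rescaling \(x_1\). The \(x_i\) span \(\g\) over
\(R\), and they are independent because \(\g\) is perfect.

Otherwise the elements \(x(f)\) span a nonzero \(\g\)-stable ideal of
\(R\), so \(1=\sum_ix_i(f_i)\). By \eqref{eq:anchor},
\begin{equation}\label{eq:dual-basis}
y=\sum_iy(f_i)x_i\qquad(y\in\g),
\end{equation}
and the maps \(y\mapsto y(f_i)\) are \(R\)-linear. Hence \(\g\) is
finitely generated and projective. For \(\varphi\in\End_R\g\) we have
\(\varphi(y)=\sum_iy(f_i)\varphi(x_i)=\sum_i\varphi(x_i)(f_i)\,y\).
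So \(\End_R\g=R\), and \(\g\) is invertible.
\end{proof}

\subsection{Lie algebras of rank three over a commutative algebra}

We treat case (ii) of Theorem~\ref{thm:C} in a generality that includes
\(\s\otimes R\). In that example \(\br{e,f,h}=2(ef+fe)+h^2\) is the
Casimir element used in \cite{JLP}.

\begin{proposition}\label{prop:three}
Let \(R\) be a commutative unital \(K\)-algebra. Let \(\g\) be a perfect
Lie algebra over \(R\) with an \(R\)-basis \(x_1,x_2,x_3\) such that
\(\Omega=\br{x_1,x_2,x_3}\) acts on \(\g\) by \(8\). Let \(M\) be a
module over \(\g\) viewed as a Lie algebra over \(K\). Then
\(N=\g M_\delta\) has the description given in
Theorem~\ref{thm:C}\textup{(ii)}, and \eqref{eq:three} holds.
\end{proposition}
\begin{proof}
The actions of \(\br{x,y,z}\) and \(s(p,q,u,v)\) on \(\g\) are
alternating and \(R\)-multilinear in their arguments. Hence
\(\widehat C=R\) and \(\ft=0\).

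Let \(b\in C\) with \(\widehat b=0\). Lemma~\ref{lem:standard}(i) gives
\(bx=(1-\delta)xb\) on \(M_\delta\) for all \(x\in\g\). Thus \(b[x,y]\)
equals both \((1-\delta)[x,y]b\) and \((1-\delta)^2[x,y]b\), so it is
zero on \(M_\delta\). Hence \(bN=0\), and we may let \(\widehat a\in R\)
act on \(N\) as \(\mu^{-1}a\). Taking \(b=[x,a]\), we see that these
operators commute with \(\g\), and Lemma~\ref{lem:standard}(i) becomes
\((fx)n=f(xn)\). Since \(N=\g N\), they define a unital \(R\)-module
structure. The action of \(\g\) is \(R\)-bilinear, and \(\Omega\) acts by
\(8\mu=c_\delta\).

Conversely, let \(N'\subseteq M\) be a submodule with such a structure.
Each \(a\in C\) acts on it as \(\mu\widehat a\), so \(s\) and \(r(a,x)\)
act as zero. By \eqref{eq:r}, \(N'\subseteq M_\delta\). Hence
\(N'=\Omega N'\subseteq N\).

By Lemma~\ref{lem:standard}(iii), perfectness, and \eqref{eq:linear},
every \(\delta\)-derivation lies in \(\Hom_R(\g,N)\). The bracket
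\(\Lambda_R^2\g\to\g\) is a surjection of free modules of rank three, so
it is bijective. Following \cite{JLP}, we define an operator \(S\) on
\(\Hom_R(\g,N)\) by \((SD)([u,v])=uD(v)-vD(u)\). The
\(\delta\)-derivations are the solutions of \(SD=\lambda D\).

Put \((x,y,z)=(x_1,x_2,x_3)\), with \(h=[y,z]\) inside cyclic sums. The
symmetric tensor \(\cyc(h\otimes x+x\otimes h)\in\g\otimes_R\g\) is the
image of \(x\wedge y\wedge z\) under an equivariant map. It is invariant,
since a perfect Lie algebra acts trivially on \(\Lambda^3_R\g\cong R\).
Therefore
\[
\cyc\bigl(h\otimes[x,w]+x\otimes[h,w]\bigr)
\]
is antisymmetric. Its image under the bracket is \(2\Omega*w=16w\), so
its image under \(u\otimes v\mapsto uD(v)\) is \(8(SD)(w)\). Now
\eqref{eq:expand} gives \(\Omega\cdot D=(c_\delta+8-8S)D\), as in
\cite[Lemma~3.1]{JLP}. Since
\(c_\delta+8-8\lambda=(1-2\delta)c_\delta\), this proves
\eqref{eq:three}.
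\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If \(\ft\ne0\), then \(\ft=\g\), and \(\Der_\delta(\g,M_\delta)=0\) by
Lemma~\ref{lem:standard}(iii). Part (i) follows from
Theorem~\ref{thm:A}(i). Part (ii) follows from
Propositions~\ref{prop:razmyslov} and~\ref{prop:three}.

Suppose that \(\ft=0\) and \(\g(R)\ne0\). All \(\delta\)-derivations take
values in \(V\) by Lemma~\ref{lem:standard}(iii), and
\(V=\g V\subseteq N\). We claim that \(V=N\), that is, \(\g\) acts
trivially on \(Q=M_\delta/V\). Every \(E_{p,q}(w)\) annihilates \(Q\). If
\(\delta\ne\frac23\), the claim follows from \eqref{eq:E-trace} and
\eqref{eq:second-derived}. If \(\delta=\frac23\), then
\(E_{p,q}(q)=\frac12[p,q^2]\), so squares of elements of \(\g\) commute
with \(\g\) on \(Q\). Since
\(2\br{x,y,z}=\cyc(x[y,z]+[y,z]x)\), the space \(C\) lies in the span of
these squares. Hence every \(b=[x,a]\) with \(x\in\g\) and \(a\in C\)
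annihilates \(Q\). By Lemma~\ref{lem:standard}(i), so does \(b*\g\). As
\(\g(R)\ne0\), we can choose \(b\) with \(b*\g\ne0\). The claim follows
from the simplicity of \(\g\).

By \eqref{eq:linear}, \(\mu^{-1}aD(w)=D(\widehat aw)\) for every
\(\delta\)-derivation \(D\). Any polynomial relation among the operators
\(\widehat a\) on \(\g\) therefore holds among the operators
\(\mu^{-1}a\) on \(V=N\). This makes \(N\) a unital \(R\)-module for
which all \(\delta\)-derivations are \(R\)-linear. For
\(f\in\widehat C\), the first relation in \eqref{eq:density} holds
because \(a\mapsto\widehat a\) is equivariant, and the second is
Lemma~\ref{lem:standard}(i). The first relation passes to products by the
Leibniz rule. So does the second, since by \eqref{eq:anchor}
\[
(fgx)n=(gx)(fn)-\lambda g\,x(f)n
=x(fgn)-\lambda\bigl(f\,x(g)+g\,x(f)\bigr)n.
\]

Conversely, let \(N'\subseteq M\) be a submodule with a unital
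\(R\)-module structure satisfying \eqref{eq:density}. For \(f\in R\) and
\(n\in N'\), the \(R\)-linear map \(D(w)=w(f)n\) satisfies
\[
uD(v)-vD(u)=\bigl(v(f)u-u(f)v\bigr)n
+\lambda\bigl(u(v(f))-v(u(f))\bigr)n=\lambda D([u,v]),
\]
because \(v(f)u-u(f)v=0\) in \(\g\). Thus \(D\) is a
\(\delta\)-derivation. Each \(n=\sum_ix_i(f_i)n\) is a sum of values of
such maps. Hence \(N'\subseteq V=N\), and the \(R\)-module structure of
\(N'\) is the one induced from \(N\). Finally, by \eqref{eq:dual-basis},
any \(D\in\Hom_R(\g,N)\) has the form \(D(w)=\sum_iw(f_i)D(x_i)\), so it
is a \(\delta\)-derivation.
\end{proof}

\begin{remark}
If \(\chr K=0\) and \(\dim\g<\infty\), then
\(\sum_i[\ad x_i,f_i]=\mathrm{id}_\g\) is impossible, as one sees by
taking traces. So only (i) and (ii) occur, and for \(K=\C\) case (ii) is
\(\g=\s\), \(R=\C\). This recovers \cite[Theorems A and B(i)]{JLP}
without using root systems.
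\end{remark}

\section{Explicit descriptions}\label{sec:explicit}

\subsection{Vector fields}

Let \(A\) be \(K[t]\) or \(K[t^{\pm1}]\) with \(\chr K=0\), or the
divided power algebra \(\mathcal O(1;n)\) in \(t\) with
\(\chr K=\ell>3\). Let \(\partial:f\mapsto f'\) be its standard
derivation. The Lie algebra \(\g=A\partial\) is simple; in the last case
it is the Zassenhaus algebra \(W(1;n)\). Let \(\cD=A[\partial]\) be the
Ore extension with \(\partial f-f\partial=f'\), and consider the Lie
homomorphism
\[
\rho_\delta:\g\longrightarrow\cD,\qquad
f\partial\longmapsto f\partial+(1-\lambda)f'.
\]
This is the action on tensor densities of weight \(1-\lambda\), whose
annihilators in characteristic zero were studied in \cite{CM07}. For
tensor density modules over the Witt algebra, the maps below occur among
the \(\delta\)-derivations of the semidirect products considered in
\cite{KKS}.

\begin{corollary}\label{cor:witt}
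Let \(M\) be any \(\g\)-module, and let \(N\) be its largest submodule
that is the pullback of a \(\cD\)-module along \(\rho_\delta\). The
\(\delta\)-derivations \(\g\to M\) are exactly the maps
\[
f\partial\longmapsto fm\qquad(m\in N).
\]
The simple \(\g\)-modules admitting a nonzero \(\delta\)-derivation are
exactly the pullbacks of the simple \(\cD\)-modules, and nonisomorphic
\(\cD\)-modules have nonisomorphic pullbacks.
\end{corollary}
\begin{proof}
On the coefficient of \(\partial\), the operator \(\ad(f\partial)\) is
\(f\partial-f'\). Multiplying out shows that
\(\br{f_1\partial,f_2\partial,f_3\partial}\) acts on \(\g\) as
multiplication by \(-2W(f_1,f_2,f_3)\), where \(W\) is the Wronskian.
Multiplications are \(\frac12\)-derivations, so by \eqref{eq:a-half} the
element \(s(x,y,z,u)*v\) is symmetric in \(u,v\). Hence \(\ft=0\). Since
\(W(1,t,f)=f''\) is nonconstant for some \(f\), we are in case (iii) of
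Theorem~\ref{thm:C}. From \(R\subseteq A\subseteq\End_R\g=R\) we get
\(R=A\).

The relations \eqref{eq:density} say precisely that \(A\) and
\(\partial\) define a \(\cD\)-module on which \(\g\) acts through
\(\rho_\delta\). This proves the first assertion. On such a module
\(\widehat a\) acts as \(\mu^{-1}a\), so its submodules and homomorphisms
over \(\g\) and over \(\cD\) are the same. The remaining assertions
follow.
\end{proof}

\begin{example}
For the Virasoro algebra, \(\ft\) is contained in the center. If \(\ft\)
were zero, Lemmas~\ref{lem:standard}(iii) and~\ref{lem:unit} would
express the identity map through operators \(\widehat a\), all of which
kill the center. So \(\ft\) is the center. By Lemma~\ref{lem:standard},
for \(\delta\ne\frac12\) all \(\delta\)-derivations of the Virasoro
algebra come from Corollary~\ref{cor:witt}, applied to \(M^\ft\).
\end{example}

\subsection{Finite-dimensional Lie algebras}

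\begin{corollary}\label{cor:modular}
Let \(K\) be algebraically closed of characteristic \(\ell>3\), and let
\(\g\) be a finite-dimensional simple Lie algebra over \(K\).
\begin{enumerate}
\item If \(\g\) is neither \(\s\) nor a Zassenhaus algebra, then
\(\Der_\delta(\g,M)\) is \(\Hom_\g(\g,M)\) for \(\delta=\frac12\) and is
zero otherwise.
\item If \(\g=\s\), then \eqref{eq:three} holds with \(R=K\) and
\(N=\{m\in M:\Omega m=c_\delta m\}\).
\item If \(\g=W(1;n)\), the simple modules admitting a nonzero
\(\delta\)-derivation are the pairwise nonisomorphic modules
\(\mathcal O(1;n)\) with action
\[
(f\partial)g=fg'+\alpha fg+(1-\lambda)f'g\qquad(\alpha\in K).
\]
For each of them the derivation space has dimension \(\ell^n\).
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite[Theorem~2.3 and Corollary~2.5]{DZ10}, the only such \(\g\)
satisfying the standard identity of degree five are \(\s\) and
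\(W(1;n)\). Thus (i) and (ii) follow from Theorem~\ref{thm:C}.

In (iii), the element \(z=\partial^{\ell^n}\) is central in \(\cD\), and
\(\cD\) is free of rank \(\ell^{2n}\) over \(K[z]\). On a simple
\(\cD\)-module, \(z\) therefore acts as \(\alpha^{\ell^n}\) for a unique
\(\alpha\in K\). The algebra \(\cD/(z-\alpha^{\ell^n})\) has dimension
\(\ell^{2n}\). It acts on \(A=\mathcal O(1;n)\), with \(\partial\) acting
as \(\partial+\alpha\), and this action is irreducible because \(A\) has
no proper nonzero \(\partial\)-stable ideal. By Burnside's theorem the
algebra is \(\End_KA\), so \(A\) is its only simple module. Now apply
Corollary~\ref{cor:witt}.
\end{proof}

Zubrilin and Stepanov \cite{ZS96} proved that a finite-dimensional
complex perfect Lie algebra satisfying the standard identity of degree
five is isomorphic to \(\s\otimes R\) for a commutative unital algebra
\(R\). Let \(V(n)\) be the simple \(\s\)-module of highest weight \(n\).

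\begin{corollary}\label{cor:finite-perfect}
Let \(\g\) be a finite-dimensional complex perfect Lie algebra, and write
\(\g/\ft=\s\otimes R\), where \(R\) may be zero. Let \(M\) be any
\(\g\)-module, and let \(N\) be its largest submodule that is the
pullback of a module over \((U(\s)/(\Omega-c_\delta))\otimes R\). For
\(\delta\ne\frac12\),
\[
\Der_\delta(\g,M)\cong
\{\xi\in V(2)\otimes N:\Omega\xi=(1-2\delta)c_\delta\,\xi\}.
\]
For \(\delta=\frac12\), the right side is \(\Inn_{1/2}(\g,M)\), and the
quotient by it is given by Proposition~\ref{prop:half}.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:standard},
\(\Der_\delta(\g,M_\delta)=\Der_\delta(\g/\ft,M^\ft)\).
Proposition~\ref{prop:three} identifies this space with the right side,
since \(\Hom_R(\s\otimes R,N)\cong V(2)\otimes N\). It remains to apply
Theorems~\ref{thm:A}(i) and~\ref{thm:B}(i).
\end{proof}

For example, let \(\g=M=\s\ltimes V(1)\) and \(\delta=-2\). Then
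\(\ft=N=V(1)\), and \(\Der_{-2}(\g,\g)\cong V(3)\). This agrees with the
four-dimensional space found in \cite{NG26}.

\begin{remark}\label{rem:sharp}
The hypotheses of Theorem~\ref{thm:B} are needed already over \(\C\).
At \(\delta=2\), the derivation module of the simple Verma module
\(M(-1)\) over \(\s\) is the nonsimple Verma module \(M(1)\)
\cite[Proposition~4.5]{JLP}. By Theorem~\ref{thm:B}(iii), it contains
maps that are not inner. The module \(V(1)\) is sent to zero at
\(\delta=\frac23\) \cite[Theorem~B]{JLP}. It is also not of the form
\(\Inn_2(\s,N)\), since \(V(2)\otimes V(1)\) has no quotient with Casimir
scalar \(c_2=-1\).

At \(\delta=\frac12\), the identity map of \(\mathfrak{sl}_3\) is not
inner. For \(\g=\C[t^{\pm1}]\partial\), Corollary~\ref{cor:witt}
identifies \(\Der_{1/2}(\g,\g)=\Inn_{1/2}(\g,\g)\) with the module of
functions \(\C[t^{\pm1}]\), which is not simple.

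Finally, take infinitely many copies of a nonzero \(\delta\)-derivation
\(\s\to M_0\). Their direct sum is a \(\delta\)-derivation
\(\bigoplus\s\to\bigoplus M_0\). It is not inner, because an inner map
takes values in a finitely generated submodule.
\end{remark}

\end{document}
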